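\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\seq}{s_{\rm eq}}
\newcommand{\he}{\hat e}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf A Kac ring with collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We add energy-conserving two-body collisions to the quantum Kac ring.
The scatterers are frozen, the ring of $N$ spins turns over $L$ sites
per step, and one fixed unitary is iterated. For spins of any dimension
we prove a law of large numbers for \emph{every} macroscopic observable
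of finite range. When $L\gg\log N$ it holds uniformly up to times of
order $N/L$. The limit solves an autonomous equation and relaxes to the
microcanonical value, and the entropy increases to the equilibrium
entropy. Every product state reaches local equilibrium, with an energy
profile that solves the heat equation. For large fixed $L$, relaxation
in the infinite system holds in time average, up to a small error.
\end{abstract}

\section{Relaxation to equilibrium}

In the ring model of Kac \cite{Kac}, coloured balls are carried past
scatterers that never move, and the colour imbalance decays although
the motion is reversible. De Roeck, Jacobs, Maes and Neto\v cn\'y
\cite{DJMN} replaced the balls by quantum spins; a similar model goes
back to \cite{DF}. They proved that, at each fixed time and for a large
ring, the magnetization follows an autonomous equation along which it
relaxes and the entropy increases. They also pointed out two defects of
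the model. Neighbouring spins meet the same scatterers, so that even
the nearest-neighbour correlation fails to relax. And the spins do not
interact, so that higher spins have many conserved densities besides
the energy.

Later work placed the $H$-theorem in a general framework \cite{DMN} and
considered quantum scatterers \cite{OHK}. For the classical ring one
has equilibration up to times $N^\alpha$, $\alpha<1$ \cite{DP}, and
large deviations at fixed times \cite{Hi}. Lefevere \cite{Lef} derived
diffusion for non-interacting particles on coupled rings. None of these
results gives relaxation of all local observables for colliding spins.
Outside ring models, the proofs of local thermalization that we know use
a free-particle structure \cite{Sh}, solvable gates and states at
infinite temperature \cite{PBCP}, or randomly sampled initial states
\cite{PC}. Interacting circuits with a conserved charge are tractable
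when the gates are drawn anew at each step \cite{KVH,RPK}, while
time-periodic ones have been studied numerically \cite{JRK}.

Here we remove both defects. A scatterer now acts on two spins, and the
ring turns over many sites at once. The collisions need no solvable
structure, the energy density is arbitrary, and the initial state may
be pure or entangled. The results cover times at which each scatterer
occurs many times in the past of a single spin. They also contain the
law of large numbers of \cite{DJMN}, now uniform in time and without
its technical condition on the initial state.

Section \ref{sec:model} contains the model and the theorems. Examples
and limitations are in Section \ref{sec:disc}, and the proofs in
Section \ref{sec:proofs}.

\section{Model and results}\label{sec:model}

\subsection{The model}

Take a ring $\mathbb Z_N$ with $N$ even and a spin with state space
$\mathbb C^d$ at each site. The single-site Hamiltonian $H$ is
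Hermitian, with extreme eigenvalues $e_-<e_+$, and $H_x$ is its copy at
site $x$. The pair $\{2i,2i+1\}$ is called \emph{cell} $i$. A
\emph{window} is an interval $K$ of whole cells, and $|K|$ is its
number of sites.

\subsubsection{Dynamics and observables}

Each cell carries a scatterer $V_i$, a unitary on
$\mathbb C^d\otimes\mathbb C^d$ from a finite set $\cV$. Let $R$ move
every spin one site to the right, and let $L=2b+1$ be odd. One time
step is
\begin{equation}
U_N=R^L\,\bigotimes_i V_i ,
\end{equation}
and we write $\rho_t=U_N^t\rho\,U_N^{-t}$ and $A(t)=U_N^{-t}AU_N^t$.
The scatterers are chosen once, independently, with probabilities
$p(V)>0$, $V\in\cV$. Their expectation is denoted by $\E$. With $X$ the
exchange of two spins, we assume:
\begin{itemize}
\item[(S1)] every $V\in\cV$ commutes with $H\otimes\one+\one\otimes H$;
\item[(S2)] $\one\in\cV$, $X\cV=\cV$ and $p(XV)=p(V)$.
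\end{itemize}
By (S1) the total energy is conserved. By (S2) the two outgoing spins
are equally likely to leave in either order.

A local observable is a Hermitian operator $A$ on finitely many sites.
The corresponding macroscopic observable $\bar A$ is the mean of the
$N/2$ even translates of $A$. Likewise $A_K$ is the mean of the even
translates supported in a window $K$. The energy density in $K$ is
$\he_K=|K|^{-1}\sum_{x\in K}H_x$, and $\he_i$ is that of cell $i$.

\subsubsection{Equilibrium}

Let $S$ be the von Neumann entropy. For $u\in[e_-,e_+]$ let $\nu_u$ be
the one-site density matrix of largest entropy with $\Tr\nu_uH=u$. It
is the Gibbs state $e^{-\beta H}/\Tr e^{-\beta H}$ for some
$\beta\in[-\infty,\infty]$, and it is continuous in $u$. Put
$\seq(u)=S(\nu_u)$, and let $\av{\cdot}_u$ be the expectation in the
product state $\bigotimes\nu_u$. By equivalence of ensembles,
$\av A_u$ is the infinite-volume microcanonical value of $A$. Our last
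assumption on the scatterers is:
\begin{itemize}
\item[(S3)] if $\nu$ is a density matrix and $\nu\otimes\nu$ commutes
with every $V\in\cV$, then $\nu=\nu_u$ for some $u$.
\end{itemize}
It is necessary for relaxation: for any such $\nu$, the state
$\nu^{\otimes N}$ is stationary.

\subsubsection{Initial data}

The initial density matrix $\rho=\rho^N$ does not depend on the
scatterers. For an operator $Y$, which may depend on them, put
\begin{equation}
\|Y\|_\rho^2=\E\Tr[\rho\,Y^\star Y].
\end{equation}
This is a seminorm. The quantity
$\|\bar A(t)-a\|^2_\rho=\E\Tr[\rho_t(\bar A-a)^2]$ controls both the
quantum fluctuations and the dependence on the scatterers. If it tends
to zero, then $\Tr[\rho_tf(\bar A)]\to f(a)$ in mean square for every
continuous $f$, which is the form of convergence used in \cite{DJMN}.

We call the sequence $\rho^N$ \emph{homogeneous with energy $e$} if
\begin{equation}\label{hom}
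\lim_{\ell\to\infty}\limsup_{N\to\infty}v_N(\ell)=0,\qquad
v_N(\ell)=\frac2N\sum_{|K|=2\ell}\|\he_K-e\|_\rho^2 .
\end{equation}
We call it \emph{dispersionfree} if for each local $A$ there is a
number $\omega_0(A)$ with $\|\bar A-\omega_0(A)\|_\rho\to0$. Then
$\omega_0$ is a state of the infinite chain, invariant under even
translations. By convexity, both properties hold whenever the spatially
averaged marginals of $\rho^N$ converge to an ergodic state. This covers
periodic product states and the states of fixed magnetization of
\cite{DJMN}.

All results remain true if the number of scatterers of each type is
fixed within a bounded distance of its mean, as in \cite{DJMN}, and
their arrangement is uniformly random.

\subsubsection{Entropy}

Let $s_k^N(t)$ be the entropy per site of the mean of the marginals of
$\rho_t$ over all windows of $k$ cells. It is the many-site version of
the Gibbs--von Neumann entropy of \cite{DJMN}. The entropy density is
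\begin{equation}\label{ent}
s(t)=\lim_{k\to\infty}\lim_{N\to\infty}s_k^N(t),
\end{equation}
with the inner limit taken in probability.

\subsection{Results}

For a local observable $A$ of the infinite chain, define $\Lambda A$ as
follows: translate $A$ one site to the left, conjugate it to
$(\bigotimes V_i)^\star(\cdot)(\bigotimes V_i)$, and average over the
scatterers. The map $\Lambda$ does not depend on $L$ or $N$.
Assumptions (S1)--(S3) are in force in the first three theorems.

\begin{theorem}\label{main}
Let $L=L_N\to\infty$ and $T_N\to\infty$, with $T_N\le N/(8L_N)$ and
$\log T_N=o(L_N)$. Let $\rho^N$ be homogeneous with energy $e$.
\begin{itemize}
\item[(i)] For every local observable $A$,
\begin{equation}
\lim_{t_0\to\infty}\ \limsup_{N\to\infty}\ \max_{t_0\le t\le T_N}
\|\bar A(t)-\av A_e\|_\rho=0 .
\end{equation}
\item[(ii)] If $\rho^N$ is also dispersionfree, then
\begin{equation}\label{auto}
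\lim_{N\to\infty}\ \max_{0\le t\le T_N}\|\bar A(t)-\omega_t(A)\|_\rho=0,
\qquad\text{where}\quad\omega_{t+1}=\omega_t\circ\Lambda ,
\end{equation}
and $\omega_t(A)\to\av A_e$ as $t\to\infty$.
\item[(iii)] In that case $s(t)$ exists, is non-decreasing, and tends
to $\seq(e)$.
\end{itemize}
\end{theorem}

For example, one can take $L_N\sim(\log N)^2$ and
$T_N=\lfloor N/(8L_N)\rfloor$, a fixed fraction of a full turn. Any
slower growth of $L_N$ is allowed with a smaller $T_N$.

Behind this theorem is an estimate that assumes nothing about the
initial state. Let $q_t(y)=2^{-t}\binom ty$ and
\begin{equation}
\theta_{i,t}=\sum_y q_t(y)\,\he_{i-tb-y}.
\end{equation}
In the frame that turns with the ring, this is the solution of the
discrete heat equation started from the initial energy densities.

\begin{theorem}\label{local}
For each local $A$ and $\delta>0$ there are $w,t_0,L_0,C$, depending
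only on $A,\delta,H,p$, with the following property. For all $N$,
$L\ge L_0$, $t_0\le t\le N/(8L)$, all $\rho$, all $u\in[e_-,e_+]$ and
every window $K$ of $w$ sites, with last cell $i$,
\begin{equation}\label{loc}
\|A_K(t)-\av A_u\|^2_\rho\le
\delta+C\,\|\theta_{i,t}-u\|_\rho^2+C\,\frac{\log t}{L}.
\end{equation}
\end{theorem}

If $\rho$ is any product state and $u=\Tr[\rho\,\theta_{i,t}]$, the
middle term is $O(t^{-1/2})$. So every product state reaches local
equilibrium, at the energy predicted by the heat equation.

The logarithm disappears on averaging over time. This gives a result
for a fixed dynamics of finite range, with $N\to\infty$ taken first.

\begin{theorem}\label{fixed}
For each local $A$ and $\delta>0$ there is $L_0$ such that, for every
fixed $L\ge L_0$ and every homogeneous $\rho^N$ with energy $e$,
\begin{equation}
\limsup_{T\to\infty}\ \limsup_{N\to\infty}\
\frac1T\sum_{t=1}^T\|\bar A(t)-\av A_e\|_\rho^2\le\delta .
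\end{equation}
\end{theorem}

Finally we return to the magnetization. Let $d=2$, $U=e^{iH}$ with
$e_+-e_-\notin2\pi\mathbb Z$, and
\begin{equation}\label{heis}
V_i=W_i\,(U^{\epsilon_{2i}}\otimes U^{\epsilon_{2i+1}}).
\end{equation}
The $\epsilon_x\in\{0,1\}$ are independent with mean $\mu\in(0,1)$. The
$W_i$ are unitary functions of $X$, independent of each other and of the
$\epsilon_x$. For a one-site $A$ put $M(A)=\sum_xA_x$ and
$\Gamma A=(1-\mu)A+\mu U^\star AU$.

\begin{theorem}\label{magn}
Suppose that $L\ge3$, or that $L=1$ and all $W_i=\one$. There is $C$,
depending only on $\mu$ and $H$, such that for all $\rho$ and
$0\le t\le N/(8L)$,
\begin{equation}
\frac1N\,\|M(A)(t)-M(\Gamma^tA)\|_\rho\le\frac{C\|A\|}{\sqrt N}.
\end{equation}
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{Kac ring model}

The model of \cite{DJMN} is \eqref{heis} with $L=1$ and $W_i=\one$; in
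that case the parity of $N$ plays no role. Suppose that
$\|M(A)/N-\Tr\nu_0A\|_\rho\to0$ for all one-site $A$, which is what the
first two hypotheses of \cite{DJMN} say. The $\Gamma^tA$ stay in a
bounded set of $2\times2$ matrices. So Theorem \ref{magn} shows that
the magnetization follows
\begin{equation}\label{old}
\nu_{t+1}=(1-\mu)\nu_t+\mu\,U\nu_tU^\star
\end{equation}
uniformly for $t\le N/8$. The third hypothesis of \cite{DJMN}, on a
decomposition of $\rho^N$ into products, is not needed.

Now let $W_i$ be uniform on $\{\one,X,e^{iaX},Xe^{iaX}\}$, where
$e^{iaX}$ is a Heisenberg interaction. Then (S1) and (S2) hold. So does
(S3), because $U\otimes\one\in\cV$ forces $\nu$ to commute with $H$. For
this ring the magnetization still relaxes exponentially by \eqref{old},
and by Theorem \ref{main} all many-spin observables relax as well.

\subsection{Molecular chaos}

A group of fewer than $L$ neighbouring spins meets new scatterers at
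each step of its first turn. That is Kac's mechanism, also used in
\cite{Lef}. It does not make the dynamics a circuit with independent
gates. For $t\gg L$ a scatterer can occur of the order of $t/L$ times in
the past light cone of one site. Moreover
\[
S(\E\rho_t)\le S(\rho)+\tfrac N2\log|\cV| ,
\]
which can be much less than $N\seq(e)$. Randomization is therefore
available only inside short windows. It forces each window towards
equilibrium at \emph{some} temperature. To identify that temperature we
need a second argument, which orders the scatterers in space rather than
in time.

\subsection{Autonomous equations and the $H$-theorem}

With general collisions, one-site observables do not obey a closed
equation. The autonomous description \eqref{auto} uses the values of
all macroscopic observables, and \eqref{ent} is the entropy that
belongs to this description. Part (iii) says more than monotonicity:
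no entropy deficit survives in correlations of any fixed range.

\subsection{How much relaxation?}

Exact relaxation of all observables at fixed $L$ is false under
(S1)--(S3). Take \eqref{heis} with $L\ge3$, $H=\sigma^z$ and $W_i$
uniform on $\{\one,X\}$. Then $\sigma^z_x(1)=\sigma^z_{f(x)}$ for a
fixed permutation $f$ with $|f(x)-x+L|\le1$. Hence the number of $x$
with $\sigma^z_x\ne\sigma^z_{f(x)}$ is conserved. Start from alternating
up and down domains of length $16(L+1)$, a homogeneous state with $e=0$.
The conserved number is at most $N/16$. So the density of sites $x$
whose spin differs from each of those at $x-L-1,x-L,x-L+1$ never exceeds
$1/16$, while its equilibrium value is $1/8$. Thus $L\to\infty$ cannot
be dropped in Theorem \ref{main}, and $L_0$ in Theorem \ref{fixed} must
depend on $A$.

Several questions are not answered here. We have no rate of relaxation
for general $\cV$. We say nothing after the first turn, and in that time
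energy diffuses only over $O(\sqrt{N/L})$ sites, which is why
\eqref{hom} is assumed. We do not know whether the logarithm in
\eqref{loc} is needed. The symmetry in (S2) is used in an essential way,
to make the mean energy current a gradient.

\subsection{Higher spins}

Let $H=\mathrm{diag}(0,1,\dots,d-1)$ and $\cV=\{\one,X,V,XV\}$, with
weights as in (S2). Then (S3) holds for Haar-almost every unitary $V$
that commutes with the pair energy. Indeed, $X$ is not a scalar on any
energy eigenspace of dimension at least two. So, almost surely, $V$ has
simple spectrum and $X$ has a non-zero matrix element between any two
distinct eigenvectors of $V$ with the same energy. Then $V$ and $X$
generate all operators that commute with the pair energy, and
$\nu\otimes\nu$ in (S3) is a function of that energy.

It follows that $\nu$ is diagonal, with entries $r_j$ such that $r_jr_k$
depends only on $j+k$. For $d=2$ every diagonal state is a Gibbs state.
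For $d\ge3$, if some $r_j>0$ with $0<j<d-1$, the relations
$r_j^2=r_{j-1}r_{j+1}$ make the sequence geometric. Otherwise
$r_0r_{d-1}=r_1r_{d-2}=0$, and $\nu=\nu_{e_\pm}$.

One generic collision thus suffices for the energy alone to determine
the final state, as anticipated in \cite{DJMN} for interacting systems.
Collisions of this type, applied to randomly chosen pairs, define the
quantum Kac master equation of \cite{CCL}, whose steady states are
studied there.

\section{Proof of results}\label{sec:proofs}

Lemma \ref{chaos} replaces the dynamics in a short window by a Markov
evolution. Lemmas \ref{dim} and \ref{prod} show that this evolution
produces entropy until the window is in equilibrium, and Lemma
\ref{window} turns that into a statement about observables. Lemma
\ref{energy} shows that the energy follows the heat equation. The use of
entropy production follows the ideas of \cite{Hol,GPV}.

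We use without comment the concavity and subadditivity of $S$, its
increase under unital channels, and the monotonicity of the relative
entropy $S(\cdot|\cdot)$ under channels \cite{OP}. Unless stated
otherwise, $C,c>0$ depend only on $H$ and $p$.

If $A$ is supported in $[x,y]$, then $A(n)$ is supported in
\begin{equation}\label{cone}
[\,x-n(L+1),\ y-n(L-1)\,],
\end{equation}
and $A(t)$ involves only the scatterers inside these intervals for
$n=1,\dots,t$. For $t\le N/(8L)$ they extend at most $N/4$ sites to the
left of $x$. In all uses below they therefore do not wind around the
ring, and ``left'' and ``right'' are unambiguous.

The \emph{closed dynamics} on a window $K$ is the following sequence of
unital channels. In odd steps a gate acts on each cell of $K$. In even
steps a gate acts on each pair $\{2i+1,2i+2\}\subset K$. All gates are
independent with law $p$ and are averaged over. The closed dynamics
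conserves $\he_K$.

\begin{lemma}\label{chaos}
Let $|K|<L$, $t_1\ge0$, $\tau\ge1$ and $t_1+\tau\le N/(8L)$. Let
$\sigma_n$ be the state after $n$ steps of the closed dynamics, started
from the marginal of $\E\rho_{t_1}$ on $K$. Let $A$ be supported in $K$,
at least $\tau$ sites from both ends. Then, for $n\le\tau$,
$\Tr\sigma_nA$ is the expectation in $\E\rho_{t_1+n}$ of the translate
of $A$ by $nL$.
\end{lemma}

\begin{proof}
Follow $K$ along the rotation. Since $L$ is odd, the cells contained in
$K,K+L,K+2L,\dots$ are arranged as in the closed dynamics. These
intervals are disjoint, so their scatterers are independent. By
\eqref{cone}, the marginal of $\rho_{t_1}$ on $K$ depends only on
scatterers strictly to the left of $K$, so it is independent of all of
them. Gates not contained in the moving interval cannot influence $A$
within $\tau$ steps.
\end{proof}

The next lemma uses the finite quantum de Finetti theorem of
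\cite{CKMR}, in the form given in \cite[Theorem 2.1 and the remarks
after it]{LNR}. Let $\Psi$ be a unit vector in the symmetric subspace of
$(\mathbb C^D)^{\otimes n}$, whose dimension is $D_n\le(n+1)^D$. With
$d\varphi$ the uniform probability on unit vectors,
\[
\lambda(d\varphi)=D_n|\langle\varphi^{\otimes n},\Psi\rangle|^2d\varphi
\]
is a probability measure, and the $k$-site marginal of $\Psi$ is within
$4kD/n$ in trace norm of
$\int|\varphi\rangle\langle\varphi|^{\otimes k}\lambda(d\varphi)$.

\begin{lemma}\label{dim}
There are $\delta_n\to0$ with the following property. Let
$\cK\ne\{0\}$ be a subspace of $(\mathbb C^d)^{\otimes n}$ on which
$\sum_xH_x=nu$, and which is invariant under each $V\in\cV$ acting on
any two neighbouring sites. Then $\log\dim\cK\ge n(\seq(u)-\delta_n)$.
\end{lemma}

\begin{proof}
Let $P$ project on $\cK$ and $\sigma=P/\dim\cK$. Since $X\in\cV$, the
state $\sigma$ commutes with all permutations. Its purification
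$\Psi=(\sigma^{1/2}\otimes\one)\sum_j|j\rangle\otimes|j\rangle$, where
$j$ runs over a product basis, is then symmetric, with $D=d^2$. Let
$\nu_\varphi$ be the first marginal of
$\varphi\in\mathbb C^d\otimes\mathbb C^d$, and put
\[
G(\nu,u)=(\Tr\nu H-u)^2+\sum_{V\in\cV}
\Tr\big[(\nu\otimes\nu-V(\nu\otimes\nu)V^\star)^2\big].
\]
This is a linear function of $\nu^{\otimes4}$, bounded uniformly in $u$.
Evaluate that linear function on the four-site marginal of $\sigma$. The
sum over $V$ vanishes because $\sigma$ is invariant. The first term is
\[
\Tr\sigma(H_1-u)(H_2-u)=-\frac{\Tr\sigma(H_1-u)^2}{n-1}\le0 .
\]
Hence $\int G(\nu_\varphi,u)\lambda(d\varphi)\le C/n$.

The set where $G>3C/n$ has $\lambda$-measure at most $1/3$. The set
where the density of $\lambda$ is below $1/2$ has measure at most $1/2$.
Choose $\varphi$ outside both sets and put $\nu=\nu_\varphi$. By (S3)
and compactness, $S(\nu)\ge\seq(u)-o(1)$, uniformly in $\cK$ and $u$.
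Since $(P\otimes\one)\Psi=\Psi$,
\[
\Tr P\nu^{\otimes n}\ge|\langle\varphi^{\otimes n},\Psi\rangle|^2
\ge\frac1{2D_n}.
\]
Fix $\delta>0$. Uniformly in $\nu$ and $a\in[0,1]$ we have
$\log\Tr\nu^{1+a}\le-aS(\nu)+Ca^2$. By the Chernoff bound, the
eigenvalues of $\nu^{\otimes n}$ above $e^{-n(S(\nu)-\delta)}$ have total
weight at most $e^{-c_\delta n}$. Therefore
\[
\frac1{2D_n}\le e^{-c_\delta n}+e^{-n(S(\nu)-\delta)}\dim\cK .
\]
As $D_n$ grows polynomially and $\delta$ is arbitrary, the lemma
follows.
\end{proof}

\begin{lemma}\label{prod}
For each $\delta>0$ there are $C_\delta,\ell_\delta$ such that, for
every $\ell\ge\ell_\delta$, there are an even $m$ and $\eta\in(0,1)$ with
the following property. Let a window $K$ be divided into blocks $B$ of
$\ell$ cells. Let $\sigma$ be a state on $K$, and $\sigma'$ its image
after $m$ steps of the closed dynamics. Then for all $u\in[e_-,e_+]$,
\begin{equation}\label{gain}
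\frac{S(\sigma')}{|K|}\ge(1-\eta)\frac{S(\sigma)}{|K|}
+\eta\big(\seq(u)-\delta-C_\delta\,v(\sigma)\big),
\end{equation}
where $v(\sigma)$ is the mean over the blocks of
$\Tr\sigma(\he_B-u)^2$.
\end{lemma}

\begin{proof}
\emph{One block.} Let $\cA$ be the algebra generated by the $V\in\cV$
acting on neighbouring sites of a block. It is closed under adjoints,
being generated by unitary matrices. Let
$\cE(\sigma)=\int g\sigma g^\star dg$, with Haar measure on the unitary
group of $\cA$. Let $\Phi$ be $m$ steps of the closed dynamics of the
block. Since $\one\in\cV$, the Kraus operators of $\Phi$ span $\cA$ once
$m$ is large; fix such an even $m$. The range of the Choi matrix of
$\Phi$ then contains that of $\cE$. So for some $\gamma\in(0,1)$,
\begin{equation}\label{doeb}
\Phi=\gamma\,\cE+(1-\gamma)\Phi'
\end{equation}
with $\Phi'$ a unital channel. This is a Doeblin condition; see
\cite{GJLL} for the use of such comparisons in entropy estimates.

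\emph{Many blocks.} Condition on the gates that straddle two blocks.
With probability at least $p(\one)^m$, all those touching a given block
equal $\one$, and the block then evolves by $\Phi$. Insert \eqref{doeb}
for all such blocks. The $m$ steps on $K$ become a mixture of channels
$\cE_F\otimes\Phi''$. Here $F$ is a random set of blocks, $\cE_F$ applies
$\cE$ to each block in $F$, and $\Phi''$ is a unital channel on the
others. Each block lies in $F$ with probability at least
$\eta=\gamma\,p(\one)^m$. Hence $S(\sigma')$ is at least the average of
$S(\cE_F\sigma)$.

Number the blocks, and write $[j]=\{1,\dots,j\}$ and $F_j=F\cap[j-1]$.
For every state $\sigma$ we have
$S(\cE_j\sigma)-S(\sigma)=S(\sigma|\cE_j\sigma)$. As in the proof of
Shearer's inequality \cite{CGFS},
\[
S(\cE_F\sigma)-S(\sigma)
=\sum_{j\in F}S(\cE_{F_j}\sigma\,|\,\cE_j\cE_{F_j}\sigma)
\ge\sum_{j\in F}S(\cE_{[j-1]}\sigma\,|\,\cE_{[j]}\sigma).
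\]
The last terms are non-negative and do not depend on $F$. Their sum over
all $j$ is $S(\cE_{\rm all}\sigma)-S(\sigma)$. Averaging over $F$ gives
\begin{equation}\label{shear}
S(\sigma')\ge(1-\eta)S(\sigma)+\eta\,S(\cE_{\rm all}\sigma).
\end{equation}

\emph{Entropy of the averaged blocks.} Decompose the space of a block as
$\bigoplus_\alpha\cK_\alpha\otimes\mathcal M_\alpha$, with
$\cA=\bigoplus_\alpha\mathcal B(\cK_\alpha)\otimes\one$, and let
$P_\alpha$ be the projections on the summands. The channel $\cE$
measures $\alpha$ and makes $\cK_\alpha$ maximally mixed. Hence
\[
S(\cE_{\rm all}\sigma)\ge\sum_B\Tr\sigma Z_B,\qquad
Z_B=\sum_\alpha P_\alpha\log\dim\cK_\alpha .
\]
By (S1), $\he_B$ commutes with $\cA$, so it acts only on the factors
$\mathcal M_\alpha$. Apply Lemma \ref{dim} to $\cK_\alpha\otimes\psi$ for
each eigenvector $\psi\in\mathcal M_\alpha$ of $\he_B$. We get the
operator inequality $Z_B\ge|B|\,(\seq(\he_B)-\delta_{2\ell})$.

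By uniform continuity there is $C_\delta$ such that
$\seq(u')\ge\seq(u)-\delta/2-C_\delta(u'-u)^2$ for all $u,u'$. Choose
$\ell_\delta$ so that $\delta_{2\ell}\le\delta/2$ for
$\ell\ge\ell_\delta$, and use \eqref{shear}.
\end{proof}

In the next lemma it is important that $C_1$ does not depend on $\ell$.

\begin{lemma}\label{window}
For each local $A$ and $\delta>0$ there are $C_1,\ell_1$ such that, for
every $\ell\ge\ell_1$, there are a multiple $w$ of $2\ell$ and an even
$\tau$ with the following property. For $L>w$, $\tau\le t\le N/(8L)$,
all $\rho,u$ and every window $K$ of $w$ sites,
\[
\|A_K(t)-\av A_u\|_\rho^2\le\delta+C_1v .
\]
Here $v$ is a convex combination of the numbers
$\|\he_{B-nL}(t-n)-u\|_\rho^2$, where $n\le\tau$ is even and $B$ runs
over the consecutive blocks of $\ell$ cells in $K$. The weights depend
only on $A,\delta,\ell$.
\end{lemma}

\begin{proof}
It is enough to obtain $8\delta$ in place of $\delta$, for $\delta\le1$.
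Write $a=\av A_u$. Choose $k$ so large that windows $J$ of $k$ cells have
two properties. First, $\av{(A_J-a)^2}_u\le\delta$ for all $u$. Second,
whenever $K$ is partitioned into such windows, the mean of the $A_J$ is
within $\delta$ of $A_K$ in norm.

The product $\bigotimes\nu_u$ is the unique state of largest entropy on
$J$ with mean energy density $u$. By compactness there is
$\varepsilon>0$ such that, for all $u$ and all states $\bar\sigma$ on $J$,
\begin{equation}\label{comp}
\frac{S(\bar\sigma)}{|J|}\ge\seq(u)-3\varepsilon,\quad
|\Tr\bar\sigma\he_J-u|\le\varepsilon
\quad\Longrightarrow\quad
\Tr\bar\sigma(A_J-a)^2\le2\delta .
\end{equation}
Apply Lemma \ref{prod} with $\varepsilon$ in place of $\delta$. Put
$\ell_1=\ell_\varepsilon$,
$\kappa=\min(\varepsilon^2,\varepsilon/C_\varepsilon)$ and
$C_1=8\|A\|^2/\kappa$. Given $\ell\ge\ell_1$, with its $m$ and $\eta$,
choose $r\ge1$ with $(1-\eta)^r\log d\le\varepsilon$ and put $\tau=rm$.
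Let $w$ be a large multiple of $2k\ell$.

Run the closed dynamics on $K-\tau L$ from time $t-\tau$, as in Lemma
\ref{chaos}, and identify that window with $K$. Iterating \eqref{gain},
\[
\frac{S(\sigma_\tau)}{w}\ge\seq(u)-2\varepsilon-C_\varepsilon\tilde v,
\]
where $\tilde v$ is the average of $v(\sigma_{jm})$, $0\le j<r$, with
weights proportional to $(1-\eta)^{r-1-j}$. Conservation of energy and
convexity give $(\Tr\sigma_\tau\he_K-u)^2\le\tilde v$.

Define $v$ by the same average, with $\Tr\sigma_{jm}(\he_B-u)^2$
replaced by $\|\he_{B-nL}(t-n)-u\|^2_\rho$ for $n=\tau-jm$. By Lemma
\ref{chaos} these two numbers agree, except for a fraction at most
$2(\tau+2\ell)/w$ of the blocks. So $\tilde v\le v+\kappa/2$ for large
$w$.

If $v>\kappa/2$, the claim follows from the choice of $C_1$. Otherwise
$\tilde v\le\kappa$. Partition $K$ into windows $J$ and let $\bar\sigma$
be the mean of the marginals of $\sigma_\tau$ on them. Then
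$S(\bar\sigma)/|J|\ge S(\sigma_\tau)/w$, so \eqref{comp} applies. By
Lemma \ref{chaos} again, the mean of $\|A_J(t)-a\|_\rho^2$ over $J$ is at
most $3\delta$ for large $w$. Hence
$\|A_K(t)-a\|_\rho^2\le(\delta+\sqrt{3\delta})^2\le8\delta$.
\end{proof}

For a window $B$ of $\ell$ cells, let
\begin{equation}\label{defD}
D_{B,t}=\he_B(t)-\frac1\ell\sum_{i\in B}\theta_{i,t}
\end{equation}
be the error in the heat equation. In the following lemma $\ell$ is much
smaller than $L$, but the diffusion length $\sqrt t$ may be much larger.

\begin{lemma}\label{energy}
Let $b\ge2\ell$ and $1\le t,T\le N/(8L)$. For every $\rho$,
\begin{align}
\|D_{B,t}\|_\rho^2&\le C\Big(\frac1\ell+\frac1{\sqrt L}
+\frac{\log t}L\Big),\label{en1}\\
\frac2{NT}\sum_{t=1}^T\sum_{|B|=2\ell}\|D_{B,t}\|_\rho^2
&\le C\Big(\frac1\ell+\frac1L\Big).\label{en2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Decomposition.} Put $j_i=\frac14V_i^\star(H_{2i}-H_{2i+1})V_i$. By
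(S2), $\E j_i=0$. Cell $i$ receives the second spin of cell $i-b-1$ and
the first spin of cell $i-b$. So (S1) gives
\[
\he_i(t+1)=\tfrac12\big(\he_{i-b}(t)+\he_{i-b-1}(t)\big)
+j_{i-b}(t)-j_{i-b-1}(t).
\]
Let $\chi$ be the uniform probability on $\{0,\dots,\ell-1\}$, let
$\nabla f(y)=f(y)-f(y-1)$, and put
\[
f_n=\chi*q_n,\qquad g(z,n)=\nabla f_n\big(z-(n+1)b\big).
\]
With $i$ the last cell of $B$, iteration yields
\[
D_{B,t}=\sum_zD_z,\qquad
D_z=\sum_{n=0}^{t-1}g(z,n)\,j_{i-z}(t-1-n).
\]
By \eqref{cone}, the evolution of an operator on cell $i-z$ involves
only scatterers strictly to the left of that cell. Hence $D_z$ depends
only on $V_{i-z}$ and on scatterers to its left, and its average over
$V_{i-z}$ alone is zero. All cells involved lie in an arc of at most
$t(b+1)+\ell$ cells, less than half the ring. For $z<z'$, the operator
$D_{z'}$ thus does not depend on $V_{i-z}$, and $\E[D_zD_{z'}]=0$.
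Consequently
\begin{equation}\label{orth}
\|D_{B,t}\|_\rho^2=\sum_z\|D_z\|_\rho^2 .
\end{equation}

\emph{Proof of \eqref{en1}.} The right side of \eqref{orth} is at most
$C\big\|\sum_{n<t}|g(\cdot,n)|\big\|_2^2$. For $n<b/2$ the functions
$g(\cdot,n)$ have disjoint supports, since $n+\ell<b$. Also
$\|\nabla f_n\|_2^2=4(\|f_n\|_2^2-\|f_{n+1}\|_2^2)$. So the sum over
these $n$ has squared norm at most $4\|\chi\|_2^2=4/\ell$.

For the sum over $n\ge b/2$ we may omit the convolution with $\chi$, by
Minkowski's inequality. Stirling's formula and the identity
$\nabla q_n(y)=2q_{n+1}(y)(n+1-2y)/(n+1)$ give
\begin{equation}\label{gauss}
|\nabla q_n(y)|\le Cn^{-1}e^{-c(y-n/2)^2/n}.
\end{equation}
After the shift by $(n+1)b$, the Gaussians for $n$ and $n+k$ have
centres $kL/2$ apart. The scalar product of these two terms is therefore
at most $Cn^{-3/2}e^{-ck^2L^2/(n+k)}$. Its sum over $k\ge0$ is at most
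$Cn^{-3/2}(1+\sqrt n/L)$. Summing over $b/2\le n<t$ proves \eqref{en1}.

\emph{Proof of \eqref{en2}.} Sum \eqref{orth} over $i$ and $t$, and use
$i-z$ and $z$ as summation variables. When these are fixed, $D_z$ is a
convolution in time of $g(z,\cdot)$ with $j_{i-z}(\cdot)$, which we set
to zero outside $[0,T-1]$. By Plancherel's theorem for the scalar product
of $\|\cdot\|_\rho$, the left side of \eqref{en2} is at most
$C\sup_\xi I(\xi)$, where
\[
I(\xi)=\sum_z\Big|\sum_{n\ge0}g(z,n)e^{in\xi}\Big|^2 .
\]
Each inner sum is finite. Insert a factor $r^n$ with $r<1$, apply
Plancherel's theorem in $z$, and let $r\uparrow1$ with Fatou's lemma.
This gives
\begin{align*}
I(\xi)&\le\sup_{0<r<1}\int_{-\pi}^{\pi}
\frac{|\hat\chi(k)|^2\,|1-e^{ik}|^2}
{|1-r\cos(k/2)\,e^{i(\xi+kL/2)}|^2}\,\frac{dk}{2\pi}\\
&\le C\int_{-\pi}^\pi\frac{|\hat\chi(k)|^2\,k^2\,dk}
{k^4+\mathrm{dist}(\xi+kL/2,\,2\pi\mathbb Z)^2}.
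\end{align*}
Cover $[-\pi,\pi]$ by the intervals $|k-k_0|\le2\pi/L$ around the zeros
$k_0$ of the distance. On such an interval the distance is
$L|k-k_0|/2$. Consider the integral over it without the factor
$|\hat\chi|^2$. The part with $|k-k_0|\le|k_0|/2$ is at most
\[
C\int\frac{k_0^2\,dy}{k_0^4+L^2y^2}\le\frac CL .
\]
On the other part $|k|\le3|k-k_0|$, so the integrand is at most $C/L^2$.
Finally, $|\hat\chi(k)|\le\min(1,\pi/(\ell|k|))$, so the maxima of
$|\hat\chi|^2$ over these intervals add up to at most $C(1+L/\ell)$.
Hence $I(\xi)\le C(1/L+1/\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $C_1$ from Lemma \ref{window}. Choose $\ell\ge\ell_1$ with
$C_1/\ell\le\delta$, and take the corresponding $w$ and $\tau$. By
\eqref{defD}, each operator $\he_{B-nL}(t-n)$ in that lemma is
$D_{B-nL,t-n}$ plus a weighted mean $\theta'$ of the initial energy
densities.

The weights of $\theta'$ and those of $\theta_{i,t}$ are both averages of
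shifts of $q_{t-n}$. Counted from cell $i-tb$, these shifts are at most
$w+\tau$. As $\|\nabla q_n\|_1\le Cn^{-1/2}$ by \eqref{gauss}, we get
$\|\theta'-\theta_{i,t}\|\le C(w+\tau)/\sqrt{t-\tau}$. With
\eqref{en1},
\[
v\le3\|\theta_{i,t}-u\|_\rho^2
+C\Big(\frac{(w+\tau)^2}{t-\tau}+\frac1\ell+\frac1{\sqrt L}
+\frac{\log t}L\Big).
\]
For $t_0$ and $L_0$ large this is \eqref{loc}, with $\delta$ replaced by
a fixed multiple of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Theta_N(t)=\frac2N\sum_i\|\theta_{i,t}-e\|_\rho^2$. For any $\ell$,
replacing $q_t$ by $\chi*q_t$ changes $\theta_{i,t}$ by at most
$C\ell/\sqrt t$ in norm. By convexity,
$\Theta_N(t)\le2v_N(\ell)+C\ell^2/t$. So \eqref{hom} gives
\begin{equation}\label{Theta}
\lim_{t_0\to\infty}\limsup_{N\to\infty}\ \sup_{t\ge t_0}\Theta_N(t)=0 .
\end{equation}
The observable $\bar A$ is the mean of $A_K$ over all windows of $w$
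sites. Averaging \eqref{loc} over $K$, with $u=e$, proves (i).

For (ii), first fix $t$. For large $N$ the intervals \eqref{cone},
$n=1,\dots,t$, are disjoint. Therefore $\E A(t)$ is an even translate of
$\Lambda^tA$, and $\bar A(t)-\overline{\Lambda^tA}$ is the mean of $N/2$
centred terms. Each term involves at most $C_{A,t}$ scatterers, and each
scatterer enters at most $C_{A,t}$ terms. Terms without a common
scatterer are orthogonal. Thus
\begin{equation}\label{fixt}
\|\bar A(t)-\overline{\Lambda^tA}\|_\rho^2\le C'_{A,t}/N .
\end{equation}
As $\rho^N$ is dispersionfree, $\|\bar A(t)-\omega_t(A)\|_\rho\to0$.
Comparison with (i) shows that $\omega_t(A)\to\av A_e$. Now
\eqref{auto} follows by using this limit and (i) for $t\ge t_0$, and the
fixed-time result for $t<t_0$.

For (iii), by (ii) the averaged marginals converge in probability to
those of $\omega_t$. So $s(t)$ is the mean entropy of $\omega_t$, which
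exists by subadditivity. Start the closed dynamics from the marginal of
$\omega_t$ on a window $K$. After $n$ steps it agrees with a translate of
$\omega_{t+n}$, except within $n$ sites of the ends. Adding or removing
a site changes an entropy by at most $\log d$. Letting $|K|\to\infty$, we
obtain $s(t+1)\ge s(t)$ and, from \eqref{gain},
\[
s(t+m)\ge(1-\eta)s(t)
+\eta\big(\seq(e)-\delta-C_\delta\,\omega_t((\he_B-e)^2)\big).
\]
By (ii) the last expectation tends to $\av{(\he_B-e)^2}_e\le C/\ell$.
Let $t\to\infty$, then $\ell\to\infty$, then $\delta\to0$. This gives
$\lim s(t)\ge\seq(e)$. Conversely, $\omega_t$ has energy density $e$ for
all $t$, so $s(t)\le\seq(e)$ by subadditivity and concavity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Average Lemma \ref{window}, with $u=e$, over $K$ and $\tau\le t\le T$.
Use \eqref{defD}, \eqref{en2} and \eqref{Theta}; the last of these holds
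for any $L$. The times $t<\tau$ contribute $O(\tau/T)$. The double limit
is therefore at most $\delta+C_1C(1/\ell+1/L)$. Choose first $\ell$ and
then $L_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{magn}]
The rotation and the $W_i$ commute with $M(A)$. Hence
\[
M(A)(1)=M(\Gamma A)+\sum_x(\epsilon_x-\mu)(U^\star AU-A)_x .
\]
With $Y^n=U^\star(\Gamma^nA)U-\Gamma^nA$, iteration gives
\[
M(A)(t)-M(\Gamma^tA)
=\sum_{n=0}^{t-1}\sum_x(\epsilon_x-\mu)\,Y^n_x(t-1-n).
\]
In the eigenbasis of $H$ the matrix $Y^n$ is off-diagonal, and
$\|Y^n\|\le Cr^n\|A\|$ with $r=|1-\mu+\mu e^{i(e_+-e_-)}|<1$.

The operator $Y^n_x(t-1-n)$ depends only on variables located strictly
to the left of $x$, within distance $N/4$. For $L\ge3$ this is
\eqref{cone}. For $L=1$ and $W_i=\one$ it holds because the spin has only
crossed the sites $x-1,x-2,\dots$. Split the ring into a bounded number
of arcs of at most $N/8$ sites. For fixed $n$, the terms in one arc are
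orthogonal, as in \eqref{orth}. So the sum over $x$ has seminorm at most
$C\sqrt N\,r^n\|A\|$. Summing over $n$ finishes the proof.
\end{proof}

It remains to treat the law in which the number of scatterers of each
type, or of sites with $\epsilon_x=1$, is fixed. By Stirling's formula,
its marginal on any half of the ring has a density with respect to the
product law that is bounded uniformly in $N$. The quantity
$\Tr[\rho_t(A_K-a)^2]$ is non-negative and depends only on the scatterers
in half of the ring. The same holds for the squares in \eqref{fixt} and
in Theorem \ref{magn}, after splitting the sums into arcs of at most
$N/8$ sites. All these estimates therefore persist up to a constant
factor, and so do the four theorems.

\begin{thebibliography}{99}

\bibitem{Kac} M. Kac, \emph{Probability and Related Topics in Physical
Sciences}, Interscience, 1959.

\bibitem{DJMN} W. De Roeck, T. Jacobs, C. Maes, K. Neto\v cn\'y, An
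extension of the Kac ring model, J. Phys. A 36 (2003) 11547.

\bibitem{DF} M. Dresden, F. Feiock, Models in nonequilibrium quantum
statistical mechanics, J. Stat. Phys. 4 (1972) 111.

\bibitem{DMN} W. De Roeck, C. Maes, K. Neto\v cn\'y, Quantum
macrostates, equivalence of ensembles and an $H$-theorem,
arXiv:math-ph/0601027.

\bibitem{OHK} J. M. Oberreuter, I. Homrighausen, S. Kehrein,
Entanglement propagation and typicality of measurements in the quantum
Kac ring, arXiv:1312.1726.

\bibitem{DP} S. De Bi\`evre, P. E. Parris, A rigourous demonstration of
the validity of Boltzmann's scenario for the spatial homogenization of a
freely expanding gas and the equilibration of the Kac ring,
arXiv:1701.00116.

\bibitem{Hi} K. Hiura, Macroscopic dynamical fluctuations in Kac ring
model, arXiv:2109.06434.

\bibitem{Lef} R. Lefevere, Macroscopic diffusion from a Hamilton-like
dynamics, arXiv:1211.0608; Fick's law in a random lattice Lorentz gas,
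Arch. Ration. Mech. Anal. 216 (2015) 983.

\bibitem{Sh} N. Shiraishi, Provable subsystem thermalization from
macroscopically nonuniform initial states, arXiv:2612.33816.

\bibitem{PBCP} L. Piroli, B. Bertini, J. I. Cirac, T. Prosen, Exact
dynamics in dual-unitary quantum circuits, Phys. Rev. B 101 (2020)
094304.

\bibitem{PC} S. Pilatowsky-Cameo, S. Choi, Quantum thermalization must
occur in translation-invariant systems at high temperature, Nat. Commun.
17 (2025) 75.

\bibitem{KVH} V. Khemani, A. Vishwanath, D. A. Huse, Operator spreading
and the emergence of dissipative hydrodynamics under unitary evolution
with conservation laws, Phys. Rev. X 8 (2018) 031057.

\bibitem{RPK} T. Rakovszky, F. Pollmann, C. W. von Keyserlingk,
Diffusive hydrodynamics of out-of-time-ordered correlators with charge
conservation, Phys. Rev. X 8 (2018) 031058.

\bibitem{JRK} C. Jonay, J. F. Rodriguez-Nieva, V. Khemani, Slow
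thermalization and subdiffusion in $U(1)$ conserving Floquet random
circuits, arXiv:2210.13429.

\bibitem{CCL} E. A. Carlen, M. C. Carvalho, M. P. Loss, Chaos,
ergodicity and equilibria in a quantum Kac model, arXiv:1804.10280.

\bibitem{Hol} R. Holley, Free energy in a Markovian model of a lattice
spin system, Commun. Math. Phys. 23 (1971) 87.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan,
Nonlinear diffusion limit for a system with nearest neighbor
interactions, Commun. Math. Phys. 118 (1988) 31.

\bibitem{OP} M. Ohya, D. Petz, \emph{Quantum Entropy and Its Use},
Springer, 1993.

\bibitem{CKMR} M. Christandl, R. K\"onig, G. Mitchison, R. Renner,
One-and-a-half quantum de Finetti theorems, Commun. Math. Phys. 273
(2007) 473.

\bibitem{LNR} M. Lewin, P. T. Nam, N. Rougerie, Remarks on the quantum
de Finetti theorem for bosonic systems, arXiv:1310.2200.

\bibitem{GJLL} L. Gao, M. Junge, N. LaRacuente, H. Li, Complete
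positivity order and relative entropy decay, arXiv:2209.11684.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, J. B. Shearer,
Some intersection theorems for ordered sets and graphs, J. Combin.
Theory A 43 (1986) 23.

\end{thebibliography}
\end{document}
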